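\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Two-node fluid network with a heavy-tailed input:\\ a short proof of the exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a strongly stable two-node fluid network fed by a renewal stream of heavy-tailed batches. Foss and Miyazawa found the exact tail asymptotics of its stationary content, in every direction, under subexponential assumptions. We give a short proof of their theorem. Each buffer content is bounded on both sides by maxima of ordinary random walks, and the classical asymptotics for such a maximum then gives the result. Neither fluid limits of the network nor a decomposition according to the time of a big jump is needed.
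\end{abstract}

\section{Introduction}

In a queueing network, the speed at which a buffer drains depends on which other buffers are empty. This makes stationary tails harder to find than for a single queue. For light-tailed input there is a large literature, surveyed in \cite{Miya}. For heavy-tailed input, the usual route is to show that a large content is caused by one big jump, and then to follow the fluid limit of the network after that jump (see \cite{BF}).

Foss and Miyazawa \cite{FM} took this route for a two-node fluid network with feedback and renewal batch arrivals. Their main result, Theorem~5.1, gives the exact tail asymptotics of a weighted sum $c_1Z_1+c_2Z_2$ of the stationary contents. Its proof combines a case analysis of a deterministic fluid model, a big-jump decomposition for a majorising queue, and the squeeze principle of \cite[Theorem~8]{BF}, with several steps given by reference to similar arguments elsewhere. Our purpose is to prove that theorem in full without these tools.

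We proceed as follows. The balance equations give explicit bounds for $Z_i$ in terms of the input alone (Lemma~\ref{lem:path}). These become bounds by maxima of random walks, one walk being built from the batch sizes of each node (Lemma~\ref{lem:walk}). The two walks are independent, although the two input processes need not be. The theorem then follows in all directions at once, including the coordinate ones. The only substantial tail estimate that we quote is the one-dimensional theorem of Pakes \cite{Pakes} and Veraverbeke \cite{Vera}.

The method belongs to the literature on reduced-load equivalence (see \cite{AMN}). Closest to it are the work of Borst, Boxma and Jelenkovi\'c \cite{BBJ} on generalised processor sharing, and that of Borst, Boxma and van Uitert \cite{BBU} on coupled queues; see also \cite{Lel} for a big-jump treatment of the former model. The idea of bounding a workload by the smaller of two quantities, one for the guaranteed service rate and one for the effective rate, is taken from \cite{BBJ}. The papers \cite{BBJ,BBU} concern the content of one queue, with independent inputs. Here a common renewal stream feeds both nodes, and a sum of the two contents has to be handled. The bound $Z_i\le W_i$ below is the parallel-queue majorant of \cite{FM}, which we rederive. Replacing random arrival epochs by deterministic ones at the cost of a light-tailed term is a standard device.

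Section~\ref{sec:model} describes the network and gives the sample-path bounds. Section~\ref{sec:walk} passes to random walks, and Section~\ref{sec:exact} states and proves the theorem. The Appendix collects the facts on subexponential distributions that we use.

\section{Fluid network with batch input}
\label{sec:model}

Throughout, $i\in\{1,2\}$ denotes a node and $j=3-i$ the other one. Node $i$ has an infinite buffer and release rate $\mu_i$. A fraction $p_{ij}\in[0,1]$ of its outflow is routed to node $j$, and $p_{12}p_{21}<1$. The input is that of assumption (A2) in \cite{FM}:
\begin{itemize}
\item[(A)] Batches arrive at the epochs of a renewal process with rate $\lambda\in(0,\infty)$. Independently of everything else, each batch goes to node $i$ with probability $p_i>0$, where $p_1+p_2=1$, and its size then has distribution $F_i$ on $[0,\infty)$ with finite mean $b_i$.
\end{itemize}
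Put
\[
\lambda_i=\lambda p_i,\qquad \alpha_i=\lambda_ib_i,\qquad \delta_i=\mu_i-p_{ji}\mu_j,\qquad \Delta_i=\delta_i-\alpha_i,\qquad \gamma_i=\Delta_i+p_{ji}\Delta_j .
\]
Thus $\alpha_i$ is the mean external input rate at node $i$. We assume \emph{strong stability}:
\begin{equation}\label{eq:strong}
\Delta_1>0,\qquad \Delta_2>0 .
\end{equation}
As in \cite{FM}, we take the network in its stationary regime, on the whole time axis (see \cite{KW} for its existence). Let $Z_i(t)$ be the content of node $i$ at time $t$, and let $Z_i=Z_i(0)$.

It is convenient to look backwards from time $0$. Let $J_{i,n}$ be the size of the $n$th most recent batch sent to node $i$, and let $-T_{i,n}$ be its arrival time, with $T_{i,0}=0$. By (A),
\begin{equation}\label{eq:indep}
\{J_{1,n}\},\quad \{J_{2,n}\}\quad\text{and}\quad \{(T_{1,n},T_{2,n})\}\quad\text{are mutually independent.}
\end{equation}
For each $i$, the sizes $J_{i,n}$ are i.i.d.\ with distribution $F_i$, and the gaps $T_{i,n+1}-T_{i,n}$, $n\ge1$, are i.i.d.\ with mean $1/\lambda_i$. Let $N_i(t)$ be the number of batches sent to node $i$ during $(-t,0]$, and put
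\[
S_i(n)=J_{i,1}+\dots+J_{i,n},\qquad X_i(t)=S_i(N_i(t))-\delta_it,\qquad W_i=\sup_{t\ge0}X_i(t).
\]
By the strong law of large numbers,
\begin{equation}\label{eq:lln}
T_{i,n}/n\to1/\lambda_i\quad\text{and}\quad X_i(t)/t\to-\Delta_i\quad\text{a.s.}
\end{equation}
In particular, $W_i$ is finite.

The dynamics are given by the balance equations
\begin{equation}\label{eq:balance}
Z_i=Z_i(-t)+X_i(t)+I_i(t)-p_{ji}I_j(t),\qquad t\ge0 .
\end{equation}
Here $I_i(t)=Y_i(0)-Y_i(-t)$, and the regulator $Y_i$ is the minimal nondecreasing process that keeps $Z_i(\cdot)$ nonnegative. So $I_i(t)$ is the capacity of node $i$ left unused during $(-t,0]$; it is nonnegative and nondecreasing in $t$. The following lemma eliminates the regulators.

\begin{lemma}\label{lem:path}
Under (A) and \eqref{eq:strong}, with probability one,
\begin{gather}
Z_i\le W_i,\qquad Z_i\le\sup_{0\le t\le s}\big(X_i(t)+p_{ji}X_j(s)\big),\label{eq:pathup}\\
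Z_i\ge X_i(t)+p_{ji}\big(X_j(t)-W_j\big)\quad\text{for all }t\ge0.\label{eq:pathlow}
\end{gather}
\end{lemma}

\begin{proof}
Let $U_i(t)=X_i(t)-p_{ji}I_j(t)$. The one-dimensional reflection formula for node $i$ on the interval $[-u,-t]$ reads
\[
Z_i(-t)+U_i(t)=\max\Big\{Z_i(-u)+U_i(u),\ \sup_{t\le s\le u}U_i(s)\Big\}.
\]
The first entry is at most $Z_i(-u)+X_i(u)$. By stationarity and \eqref{eq:lln}, this tends to $-\infty$ in probability as $u\to\infty$, and hence a.s.\ along a subsequence. Therefore $Z_i(-t)+U_i(t)=\sup_{s\ge t}U_i(s)$ for all $t\ge0$. Taking $t=0$ gives the first relation below, and the monotonicity of $I_j$ gives the second:
\begin{equation}\label{eq:reflect}
Z_i=\sup_{t\ge0}\big(X_i(t)-p_{ji}I_j(t)\big),\qquad Z_i(-t)+X_i(t)\le\sup_{s\ge t}X_i(s).
\end{equation}
The first relation shows that $Z_i\le W_i$. By \eqref{eq:balance} and the second relation, both for node $j$,
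\[
-I_j(t)\le Z_j(-t)+X_j(t)\le\sup_{s\ge t}X_j(s).
\]
Inserting this in the first relation completes the proof of \eqref{eq:pathup}.

Now add to \eqref{eq:balance} the same equation for node $j$, multiplied by $p_{ji}$. The term $I_j(t)$ cancels, and $I_i(t)$ gets the coefficient $1-p_{12}p_{21}>0$. Dropping nonnegative terms, we obtain $Z_i+p_{ji}Z_j\ge X_i(t)+p_{ji}X_j(t)$. Since $Z_j\le W_j$, this gives \eqref{eq:pathlow}.
\end{proof}

\section{Reduction to random walks}
\label{sec:walk}

For $v>0$, let
\[
M_i(v)=\sup_{n\ge0}\big(S_i(n)-(\alpha_i+v)n/\lambda_i\big).
\]
This is the maximum of a random walk with drift $-v/\lambda_i$. It is finite and nonnegative, and it depends only on $\{J_{i,n}\}$. If the integrated tail distribution $F_i^I$ is subexponential, then Property~2 of the Appendix gives
\begin{equation}\label{eq:PV}
\Prob(M_i(v)>x)\sim\frac{\alpha_i}{v}\,\ol F_i^I(x),\qquad x\to\infty.
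\end{equation}
Fix $\eps$ with $0<3\eps<\min(\Delta_1,\Delta_2)$, and put
\[
B_i^-=M_i(\gamma_i+\eps),\qquad B_i^+=M_i(\gamma_i-3\eps),\qquad C_i=M_i(\eps).
\]

\begin{lemma}\label{lem:walk}
Under (A) and \eqref{eq:strong}, there are finite random variables $D_1$, $D_2$ and $L\ge0$ such that
\begin{equation}\label{eq:sandwich}
B_i^--D_i\le Z_i\le\min\{C_i,\ B_i^++C_j\}+2L\quad\text{a.s.}
\end{equation}
Here $D_i$ is independent of $B_i^-$, while $L$ is independent of all the batch sizes and satisfies $\E e^{\theta L}<\infty$ for some $\theta>0$.
\end{lemma}

\begin{proof}
For the lower bound, take $t=t_n:=T_{i,n}+1$ in \eqref{eq:pathlow}. Since $N_i(t_n)\ge n$,
\[
Z_i\ge S_i(n)-R_n,\qquad\text{where } R_n=\delta_it_n+p_{ji}\big(W_j-X_j(t_n)\big),\quad n\ge0 .
\]
By \eqref{eq:lln}, $R_n/n\to(\delta_i+p_{ji}\Delta_j)/\lambda_i=(\alpha_i+\gamma_i)/\lambda_i$. Hence
\[
D_i=\sup_{n\ge0}\big(R_n-(\alpha_i+\gamma_i+\eps)n/\lambda_i\big)
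\]
is finite, and $Z_i\ge B_i^--D_i$. As $D_i$ does not involve $\{J_{i,n}\}$, it is independent of $B_i^-$ by \eqref{eq:indep}.

For the upper bound, let $\beta=\max_i(\alpha_i+\gamma_i)$ and
\[
L=\max(L_1,L_2),\qquad L_i=\sup_{t\ge0}\big(\beta(N_i(t)/\lambda_i-t)-\eps t\big)\ge0 .
\]
By \eqref{eq:indep}, $L$ is independent of the batch sizes. If $N_i(t)=n\ge1$, then $t\ge T_{i,n}-T_{i,1}$, so the expression under the supremum is at most $\beta/\lambda_i+\eta_1+\dots+\eta_{n-1}$, where
\[
\eta_k=\beta/\lambda_i-(\beta+\eps)(T_{i,k+1}-T_{i,k}).
\]
The $\eta_k$ are i.i.d., bounded above, and have mean $-\eps/\lambda_i$. So $r=\E e^{\theta\eta_1}<1$ for all small $\theta>0$, and then $\E e^{\theta L_i}\le1+e^{\theta\beta/\lambda_i}\sum_{n\ge1}r^{n-1}<\infty$.

For $0<v\le\gamma_i$ we have $(\alpha_i+v)(N_i(t)/\lambda_i-t)\le L+\eps t$, and therefore
\[
X_i(t)\le M_i(v)+(\alpha_i+v)N_i(t)/\lambda_i-\delta_it\le M_i(v)+L+(v+\eps-\Delta_i)t .
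\]
The choices $v=\eps$ and $v=\gamma_i-3\eps$ give
\[
X_i(t)\le C_i+L-(\Delta_i-2\eps)t,\qquad X_i(t)\le B_i^++L+(p_{ji}\Delta_j-2\eps)t .
\]
The first inequality yields $W_i\le C_i+L$. The second, together with the first for node $j$, yields, for $0\le t\le s$,
\[
X_i(t)+p_{ji}X_j(s)\le B_i^++L+p_{ji}(C_j+L)-2\eps(1-p_{ji})t\le B_i^++C_j+2L .
\]
It remains to apply \eqref{eq:pathup}.
\end{proof}

\section{Bounds and exact asymptotics}
\label{sec:exact}

Let $c_1,c_2\ge0$ with $c_1+c_2=1$. We read $\ol F_i^I(x/c_i)$ as $0$ when $c_i=0$. The following result is Theorem~5.1 of \cite{FM}.

\begin{theorem}\label{thm:main}
Assume (A) and \eqref{eq:strong}. Let $F_i^I$ be subexponential for each $i$ with $c_i>0$. If both $c_1$ and $c_2$ are positive, assume also that $F_1^I(x/c_1)$ and $F_2^I(x/c_2)$ are weakly tail-equivalent. Then, as $x\to\infty$,
\begin{equation}\label{eq:main}
\Prob(c_1Z_1+c_2Z_2>x)\sim\frac{\alpha_1}{\Delta_1+p_{21}\Delta_2}\,\ol F_1^I(x/c_1)+\frac{\alpha_2}{\Delta_2+p_{12}\Delta_1}\,\ol F_2^I(x/c_2).
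\end{equation}
In particular, if $F_1^I$ is subexponential, then $\Prob(Z_1>x)\sim(\alpha_1/\gamma_1)\ol F_1^I(x)$, however heavy the tail of $F_2$ may be.
\end{theorem}

\begin{proof}
Write $Z=c_1Z_1+c_2Z_2$, and let $H(x)$ be the right-hand side of \eqref{eq:main}. By symmetry we may assume that $c_1>0$. Then $G(x)=F_1^I(x/c_1)$ is subexponential, and $H(x)/\ol G(x)$ is bounded away from $0$ and $\infty$. Fix $\eps$ as in Section~\ref{sec:walk}, and let $K>0$. By \eqref{eq:PV} and Property~1 of the Appendix, for all fixed $v>0$ and $y\in\mathbb{R}$,
\begin{equation}\label{eq:tail}
\Prob(c_iM_i(v)>x+y)=(1+o(1))\frac{\alpha_i}{v}\,\ol F_i^I(x/c_i)=O(\ol G(x)).
\end{equation}
If $c_i=0$, the probability is zero for large $x$, so \eqref{eq:tail} holds in that case too.

\medskip\noindent{\bf Lower bound.}
By \eqref{eq:sandwich}, each of the events $\{c_iB_i^->x+K,\ D_i\le K\}$, $i=1,2$, implies $Z>x$. Since $B_i^-$ is independent of $D_i$, and $B_1^-$ is independent of $B_2^-$,
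\[
\Prob(Z>x)\ge\sum_{i=1}^2\Prob(c_iB_i^->x+K)\,\Prob(D_i\le K)-\Prob(c_1B_1^->x)\,\Prob(c_2B_2^->x).
\]
By \eqref{eq:tail}, the last product is $o(H(x))$, and
\[
\liminf_{x\to\infty}\frac{\Prob(Z>x)}{H(x)}\ge\min_i\Big(\frac{\gamma_i}{\gamma_i+\eps}\,\Prob(D_i\le K)\Big).
\]
The right-hand side tends to $1$ if we let $K\to\infty$ and then $\eps\to0$.

\medskip\noindent{\bf Upper bound.}
By \eqref{eq:sandwich}, $Z\le V+2L$, where
\[
V=c_1\min\{C_1,\ B_1^++C_2\}+c_2\min\{C_2,\ B_2^++C_1\}.
\]
We first bound the tail of $V$, and then show that $L$ does not affect it. Call a quantity $q(x,K)\ge0$ \emph{negligible} if $\lim_{K\to\infty}\limsup_{x\to\infty}q(x,K)/H(x)=0$.

\smallskip\noindent(\emph{Step 1})
If $C_j\le K$, then $V\le c_i(B_i^++K)+c_jK=c_iB_i^++K$. Also, $V\le c_1C_1+c_2C_2$ always. Hence
\[
\Prob(V>x)\le\sum_{i=1}^2\Prob(c_iB_i^+>x-K)+\Prob(c_1C_1+c_2C_2>x,\ C_1>K,\ C_2>K).
\]
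The last term is negligible. Indeed, if $c_2=0$, it is at most $\Prob(C_1>x)\Prob(C_2>K)$, and \eqref{eq:tail} applies. If $c_2>0$, we apply Lemma~\ref{lem:two} to the independent variables $c_1C_1$ and $c_2C_2$, with $K\min(c_1,c_2)$ in place of $K$. So, by \eqref{eq:tail},
\begin{equation}\label{eq:V}
\limsup_{x\to\infty}\frac{\Prob(V>x)}{H(x)}\le\max_i\frac{\gamma_i}{\gamma_i-3\eps}.
\end{equation}

\smallskip\noindent(\emph{Step 2})
We have
\[
\Prob(Z>x)\le\Prob(V>x-K)+\Prob(2L>x-K)+\Prob(V+2L>x,\ V>K,\ 2L>K).
\]
The tail of $L$ decays exponentially, so the second term is $o(H(x))$ by Property~1. The variables $V$ and $2L$ are independent, since $V$ depends only on the batch sizes, and both have tails $O(\ol G(x))$. So the third term is negligible by Lemma~\ref{lem:two}. As $H(x-K)\sim H(x)$, it follows that \eqref{eq:V} also holds with $Z$ in place of $V$. Letting $\eps\to0$ completes the proof.
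\end{proof}

\begin{remark}
Weak tail equivalence was used only to provide a subexponential distribution $G$ for which $H/\ol G$ is bounded away from $0$ and $\infty$. It may therefore be replaced by the one-sided condition $\ol F_2^I(x/c_2)=O(\ol F_1^I(x/c_1))$.
\end{remark}

\appendix
\section*{Appendix}

\section{Subexponential distributions}

\emph{Definitions.} Let $F$ and $G$ be distributions on $[0,\infty)$, and write $\ol F=1-F$. If $F$ has a finite positive mean $b$, its \emph{integrated tail distribution} $F^I$ is given by $\ol F^I(x)=b^{-1}\int_x^\infty\ol F(y)\,dy$. The distribution $G$ is \emph{subexponential} if $\ol G(x)>0$ for all $x$ and $\ol{G*G}(x)\sim2\ol G(x)$ as $x\to\infty$. The distributions $F$ and $G$ are \emph{weakly tail-equivalent} if $\ol F(x)/\ol G(x)$ is bounded away from $0$ and $\infty$ for large $x$.

\medskip\noindent\emph{Quoted properties.}
\begin{enumerate}
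\item If $G$ is subexponential, then $\ol G(x+y)\sim\ol G(x)$ for every fixed $y$, and $e^{\theta x}\ol G(x)\to\infty$ for every $\theta>0$ (see \cite[Chapters 2 and 3]{FKZ}).
\item (Pakes \cite{Pakes}, Veraverbeke \cite{Vera}; see \cite{Zach} for an elementary proof.) Let $J_1,J_2,\dots$ be i.i.d.\ with distribution $F$ and mean $b$, and let $F^I$ be subexponential. Then, for every $d>0$,
\[
\Prob\Big(\sup_{n\ge0}\big(J_1+\dots+J_n-(b+d)n\big)>x\Big)\sim\frac bd\,\ol F^I(x),\qquad x\to\infty .
\]
\end{enumerate}

The last lemma is also standard (cf.\ \cite[Chapter 3]{FKZ}). We include its proof, which uses only the definition.

\begin{lemma}\label{lem:two}
Let $G$ be subexponential, and let $\xi$ and $\eta$ be independent nonnegative random variables with tails $O(\ol G(x))$. Then
\[
\lim_{K\to\infty}\limsup_{x\to\infty}\frac{\Prob(\xi+\eta>x,\ \xi>K,\ \eta>K)}{\ol G(x)}=0 .
\]
\end{lemma}

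\begin{proof}
Choose $\kappa$ such that both tails are at most $\kappa\ol G(y)$ for all $y\ge0$. Let $\xi'$ and $\eta'$ have distribution $G$, with all four variables independent. Given $\eta$, the event in question is either empty or of the form $\{\xi>y\}$ with $y\ge0$. So its probability is at most $\kappa$ times that of the same event with $\xi'$ in place of $\xi$. Replacing $\eta$ by $\eta'$ in the same way, we obtain, for $x\ge K$,
\begin{align*}
\Prob(\xi+\eta>x,\ \xi>K,\ \eta>K)&\le\kappa^2\,\Prob(\xi'+\eta'>x,\ \xi'>K,\ \eta'>K)\\
&\le\kappa^2\big(\Prob(\xi'+\eta'>x)-2\,\Prob(\xi'>x,\ \eta'\le K)\big)\\
&=\kappa^2\big(2\ol G(K)+o(1)\big)\ol G(x)
\end{align*}
as $x\to\infty$. Now let $K\to\infty$.
\end{proof}

\end{document}
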